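\documentclass[12pt]{article}
\usepackage{amsmath}
\def\eps{\varepsilon}
\title{Spherical quadrilaterals with prescribed angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find all quadruples of positive numbers $\theta_1,\ldots,\theta_4$ such
that $\pi\theta_1,\ldots,\pi\theta_4$ are, in this cyclic order, the interior
angles of a spherical quadrilateral. No genericity assumption is made.
The same condition decides whether the sphere carries a metric of curvature $1$
with conic singularities of total angles $2\pi\theta_j$ which is symmetric
with respect to a circle passing through the singularities in this order.
\end{abstract}

A {\em spherical polygon} is a closed disc with a metric of curvature $1$ whose
boundary consists of finitely many geodesic sides meeting at marked corners.
The angles and the sides may be arbitrarily large.
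Which sequences $\pi\theta_1,\ldots,\pi\theta_n$ occur as interior angles?
Doubling a polygon gives a metric on the sphere with conic singularities
of total angles $2\pi\theta_j$.
For $n=3$, Eremenko \cite{E1} found all possible angles, and they are the same
for triangles and for metrics.

For metrics, the possible angles are now known for all $n$.
Mondello and Panov \cite{MP} proved that a metric exists if
$\sum(\theta_j-1)>-2$ and the $\ell^1$ distance from
$(\theta_1-1,\ldots,\theta_n-1)$ to the integer points with odd sum of
coordinates exceeds $1$. The first inequality and the non-strict form of
the second are necessary. The case of equality was completed in \cite{E2}.

For polygons these conditions are not sufficient, and the question
for $n=4$ is raised in the note \cite{E3}. Angles less than $\pi$ are covered by
\cite{LT}. Quadrilaterals with some angles multiples of $\pi$ were studied by
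Eremenko, Gabrielov and Tarasov \cite{EG1,EGT1,EGT2}, and those whose angles are
odd multiples of $\pi/2$ in \cite{EG2}. The work closest to ours is
Gabrielov's classification \cite{G} of quadrilaterals whose sides lie on four
circles in general position. It describes them through lists of combinatorial
types.

Theorems 1 and 2 below give an explicit necessary and sufficient condition
for all positive quadruples. They include the quadruples for which some
sum $\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4$ is an integer, where
the answer cannot be obtained by continuity (see Remark 2).
We do not use the classifications just mentioned. The main point is
that existence of a quadrilateral on given circles is invariant under real
projective transformations, although its angles are not.
Attaching hemispheres to polygons goes back to Klein \cite{Klein}, cutting
along the preimage of a circle is the method of \cite{EG1,EG2}, and surgery at
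a corner is used in \cite{MP}.

From now on angles are measured in units of $\pi$, and corners are numbered
counterclockwise. The developing map $f$ of a polygon sends the side $jk$,
which joins the corners $j$ and $k$, into a great circle $C_{jk}$.
We need the following results of \cite{E1}.

\begin{itemize}
\item[(T1)] Three positive non-integers are the angles of a triangle if and only
if they have the form $|\beta_j+m_j|$, where $\beta_j$ are the angles of a convex
triangle and $m_j$ are integers with even sum. The triangle is unique.
We call such a triple {\em admissible}. No signed sum of its terms is an odd
integer.
\item[(T2)] If $p$ is an integer and $a,b$ are not, a triangle with angles
$p,a,b$ exists if and only if $a+b$ or $|a-b|$ is an integer which is at most
$p-1$ and has the parity of $p-1$. Three positive integers are the angles of
a triangle if and only if their sum is odd and each is less than the sum of
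the other two.
\end{itemize}

By \cite{Troy}, a digon is either a {\em lune}, with sides of length $\pi$, or
a chain of $k$ hemispheres glued along arcs of lengths $\ell$ and $2\pi-\ell$
alternately. In the second case both its angles are $k$.
A hemisphere can be attached to any side of length $\ell<2\pi$. This adds $1$
to the two adjacent angles and replaces $\ell$ by $2\pi-\ell$.

The {\em radius} of a corner of angle $\sigma$ is the largest $r\leq\pi$ such
that its $r$-neighborhood is isometric to the $r$-neighborhood of a tip of the
lune of angle $\sigma$. Suppose that two triangles have corners of the same
angle whose radii add up to more than $\pi$. Remove neighborhoods of these
corners of radii $r$ and $\pi-r$, each less than the radius of its corner,
and paste along the cuts. We get a quadrilateral with the four remaining angles,
which we call the {\em join} of the triangles.
\vspace{.1in}

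1. We begin with the case that {\em no $\theta_j$ is an integer}.

For an integer $m$, put $\eps(m)=1$, $m^*=m$ if $m\geq0$, and $\eps(m)=-1$,
$m^*=-1-m$ if $m<0$. Let $F$ be a convex triangle or quadrilateral with vertices
$v_j$ and angles $\alpha_j\in(0,1)$. A polygon is {\em built on} $F$ if its sides
are mapped into the circles of the corresponding sides of $F$.
Its $j$-th corner is then mapped to $v_j$ or to $-v_j$, and its angle is congruent
modulo $1$ to $\alpha_j$ or to $-\alpha_j$, respectively. So there are unique integers
$m_j$ such that this corner is mapped to $\eps(m_j)v_j$ and has angle
$|\alpha_j+m_j|$. The integer part of the angle is $m_j^*$. We call
$(m_j)$ the {\em type} of the polygon.

Give a side the {\em sign} $+1$ if, near this side, the polygon is mapped to the
same side of the circle as $F$, and the sign $-1$ otherwise.
The signs of the two sides at the corner $j$ have product $(-1)^{m_j}$.
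Hence $\sum m_j$ is even. Define
\begin{equation}\label{o}
o(k;l,m)=\eps(k)(-1)^h,\quad
h=\max\left\{0,\;l^*-k^*,\;m^*-k^*,\;
\left\lceil\frac{l^*+m^*-k^*}{2}\right\rceil\right\}.
\end{equation}

\noindent
{\bf Lemma 1}. {\em On a convex triangle one can build exactly one triangle of
each type $(m_1,m_2,m_3)$ with even sum. Its side $23$ has the sign
$o(m_1;m_2,m_3)$, and similarly for the other sides.}
\vspace{.1in}

{\em Proof.} Uniqueness follows from (T1). Write $\eps_j=\eps(m_j)$ and
$A_j=m_j^*$. Take a path on $C_{23}$ from $\eps_2v_2$ to $\eps_3v_3$ which
has $\eps_1v_1$ on its left, and connect its points to $\eps_1v_1$ by shortest
segments. They sweep a triangle which we call a {\em fan} with apex $1$.
Its base $23$ has the sign $\eps_1$, and its other sides are shorter than $\pi$.
Adding full turns to the path, we obtain all types with $A_2=A_3=0$.
The base is longer than $2\pi$ exactly when $A_1\geq2$.

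For a general type we attach hemispheres to a fan. Each hemisphere changes the
sign of the side to which it is attached. If $A_1\geq A_2+A_3$, take a fan with
apex $1$ and attach $A_2$ hemispheres to the side $12$ and $A_3$ to the side
$31$. The side $23$ keeps the sign $\eps_1$.

If $A_2\geq A_1+A_3$, do the same with apex $2$. In this fan the side $23$ has
the sign $\eps_2\eps_3=\eps_1(-1)^{A_2-A_1-A_3}$, and after attaching $A_3$
hemispheres it has the sign $\eps_1(-1)^{A_2-A_1}$. The case $A_3\geq A_1+A_2$
is symmetric.

In the remaining case take a fan with apex $1$ whose angle there has integer part
$a\in\{0,1\}$, $a\equiv A_1+A_2+A_3\pmod 2$. Attach
$(A_2+A_3-A_1+a)/2$, $(A_1+A_2-A_3-a)/2$ and $(A_1+A_3-A_2-a)/2$ hemispheres
to the sides $23$, $12$ and $31$. In every case the result agrees with
(\ref{o}).
\vspace{.1in}

Now fix a convex triangle $\Delta$ with vertices $X,v_3,v_4$ and angle $\beta$
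at $X$. Cut off the vertex $X$ by a circle $C_{12}$ depending on a
parameter $t$. As $t\to0$, let $C_{12}$ tend to a circle which meets $\Delta$
only at $X$. We get a convex quadrilateral $F_t$ with vertices $v_1,\ldots,v_4$.
It is contained in $\Delta$ and in the convex triangle $\Delta_t$ with vertices
$v_1,v_2,-X$. Its angles $\alpha_1,\alpha_2$ have limits in $(0,1)$
whose sum is $1+\beta$.
\vspace{.1in}

\noindent
{\bf Lemma 2}. {\em Consider the triangle of type $(m_1,m_2,\mu)$ built on
$\Delta_t$. As $t\to0$, the radius of its third corner tends to $\pi$ if
\begin{equation}\label{range}
\mu+1/2\quad\mbox{lies between}\quad 0\quad\mbox{and}\quad m_1+m_2+1,
\end{equation}
and to $0$ otherwise.}
\vspace{.1in}

{\em Proof.} Let $a,b$ and $\sigma=|\beta+\mu|$ be the limits of the angles.
None of them is an integer. Hence at most one of the four numbers
$\pm a\pm b-\sigma$ is an odd integer. One of them is
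$$N=\eps(\mu)(m_1+m_2+1-\mu),$$
which is odd, and (\ref{range}) means that $N>0$.

Parametrize the triangle conformally by the upper half-plane, with corners at
$0,1,\infty$. After a rotation its developing map is $c_tg_t$, where $c_t>0$
and $g_t\sim z^\sigma$ is the ratio of the two normalized Frobenius solutions at
$\infty$ of a hypergeometric equation. The parameters of this equation converge,
so $g_t\to g$. The density $2c_t|g_t'|/(1+c_t^2|g_t|^2)$ extends by reflection to
a single-valued function off $\{0,1\}$.
Let $c\in[0,\infty]$ be a limit point of $c_t$. If $0<c<\infty$, then $cg$ develops
a triangle with angles $a,b,\sigma$, contrary to (T1).

If $c=0$, then $|g'|$ is single-valued, so
$$g'=z^{\pm a-1}(z-1)^{\pm b-1}/P(z)^2$$
with a polynomial $P$. Comparing orders at $\infty$ gives
$\pm a\pm b-\sigma=1+2\deg P$, so $N>0$. For a fixed large $R$, the component of
$\{|g_t|>R\}$ at $\infty$ is a sector, and its radius tends to $\pi$.

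If $c=\infty$, the same argument for $1/g$ gives $N<0$. A fixed path
from $\infty$ to $(0,1)$ which avoids the zeros of $g$ has length tending to $0$,
so the radius tends to $0$. Thus the sign of $N$ determines $c$, and the lemma
follows.
\vspace{.1in}

Let $Q$ be a quadrilateral with non-integer angles. Adjacent sides lie on
distinct circles. The four circles cannot all pass through $0$ and $\infty$,
because $df/f$ would then extend by reflection to a rational differential with
at least four poles and no zeros.

Suppose that the four circles are distinct but three of them, say
$C_{41},C_{12},C_{23}$, have a common point. Turn $C_{23}$ slightly about the
pole of $C_{12}$. The poles of $C_{41},C_{23},C_{34}$ form a non-degenerate
triangle, so $C_{34}$ can be moved slightly to restore its angles with
$C_{41}$ and $C_{23}$. The quadrilateral follows this motion: divide it into
small geodesic triangles and move their boundary vertices to the new circles.
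Its angles do not change. So two cases remain. Either no three circles have
a common point, or two opposite sides lie on one circle.
\vspace{.1in}

{\em Circles in general position.} In suitable linear coordinates, the planes of
$C_{41},C_{23},C_{12},C_{34}$ are $x=0$, $x=z$, $y=0$, $y=z$. So $Q$ is built on
a convex quadrilateral $F$, namely the one given by $0\leq x,y\leq z$ or its
antipode. Numbers $\alpha_j\in(0,1)$ are the angles of a convex quadrilateral if
and only if
\begin{equation}\label{convex}
\sum_{i=1}^4\alpha_i>2,\qquad 1-\alpha_j<\sum_{i\neq j}(1-\alpha_i),
\quad j=1,\ldots,4.
\end{equation}
By polarity, this is the usual condition on the side lengths of a convex
spherical polygon; see \cite{KSS}.

Any two convex quadrilaterals are related by a map $v\mapsto Lv/|Lv|$ with
$L$ linear and $\det L>0$. Composing $f$ with this map preserves the type of $Q$.
Therefore {\em the set of possible types does not depend on $F$}. We claim that
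$m=(m_1,\ldots,m_4)$, with even sum $2s$, is a possible type if and only if, after
a cyclic renumbering, one of the following conditions holds.
\begin{itemize}
\item[(A)] Some integer $\mu\equiv m_1+m_2\pmod 2$ satisfies (\ref{range}) and
$o(m_1;m_2,\mu)=o(m_4;m_3,\mu)$.
\item[(B)] The number $s$ is even, and $m_1,m_3\leq s<0\leq m_2,m_4$.
\end{itemize}

Assume (A). Take the triangle of type $(m_1,m_2,\mu)$ built on $\Delta_t$ and the
triangle of type $(\mu,m_3,m_4)$ built on $\Delta$. Their corners with index
$\mu$ have the same angle and are mapped to antipodal points. By Lemma 2 the
triangles can be joined when $t$ is small. By Lemma 1 their sides on $C_{23}$
have the same sign, so the two corners develop into the same lune and the
developing maps agree along the cut. The join is built on $F_t$ and has type $m$.

Assume (B). Glue the convex triangles $(-v_1,v_2,-v_3)$ and $(-v_1,-v_3,v_4)$ along
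their common side, inserting a chain of $-s-2$ hemispheres between them.
This is an even number, and we obtain the type $(s,0,s,0)$, with all sides
shorter than $\pi$. A hemisphere attached to a side lowers one of $m_1,m_3$ by $1$
and raises one of $m_2,m_4$ by $1$. All four choices are available, so we reach
every type in (B).

For the converse, call a path in $Q$ a {\em bridge} if it connects two opposite
closed sides and is mapped homeomorphically onto a side of $F$ or of $-F$.

Suppose first that $Q$ has a bridge. We may assume that it connects the sides $41$
and $23$, that it lies over $\pm[v_1,v_2]$, and that $F=F_t$. As $t\to0$, its
image shrinks to a point $Z=\pm X$. Fix $r>0$ smaller than the distance from $Z$
to $C_{34}$, and let $\rho$ be the distance from $f(\cdot)$ to $Z$.
For small $t$ the bridge lies in a component of $\{\rho<r\}$ which does not meet the
side $34$. Some boundary arc of this component, on which $\rho=r$, separates the
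bridge from the side $34$. Its ends must lie on the sides $41$ and $23$. These
are mapped into circles through $\pm Z$, so the arc is a cross-section of a lune.

Cut $Q$ along this arc. Complete the piece containing the side $34$ by the part
$\rho\leq r$ of the lune, and the other piece by the part $\rho\geq r$.
We get triangles of types $(\mu,m_3,m_4)$ and $(m_1,m_2,\mu)$, built on $\Delta$
and $\Delta_t$, whose sides on $C_{23}$ have the same sign. The third corner of
the second triangle has radius at least $\pi-r$. The area of $Q$ is bounded, so
$\mu$ is constant along a sequence $t\to0$. Lemmas 1 and 2 now give (A).

Suppose next that $Q$ has no bridge. Let $E$ be the great circle $z=0$.
The set $f^{-1}(E)$ consists of disjoint arcs and closed curves which avoid the
corners. Some component $U$ of its complement meets two opposite sides.
Indeed, if none meets both $41$ and $23$, then one of the arcs separates these
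sides. It connects $12$ with $34$, and so does a component adjacent to it.
We may therefore assume that $U$ meets $41$ and $23$.

Give $U$ the Euclidean metric with coordinates $(x/z,y/z)$. The sides $41$ and
$23$ lie over two vertical lines, the other sides over two horizontal lines, and
the corners over the vertices of the unit square. Take a shortest path from
$41$ to $23$ in the part of $U$ over a large closed square. Every corner belongs to
one of these two sides, so the path has no corners in its interior and is
a segment. If it were horizontal, we could translate it vertically until it
reached height $0$ or $1$, since nothing obstructs it at other heights. It would
then be a bridge. So it is not horizontal, and by minimality both its ends are
corners. Thus it lies over a diagonal of $F$ or $-F$.

Renumber the corners so that this segment connects $1$ and $3$. Then
$\eps(m_1)=\eps(m_3)$. The segment cuts $Q$ into two triangles built on the two
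halves of $F$. Let $T$ be the one containing the corner $2$, of type
$(b_1,m_2,b_3)$, and let $b_1',b_3'$ be the corresponding numbers for the other one.
Then $m_j=b_j+b_j'$ and $\eps(b_j)=\eps(b_j')=\eps(m_j)$ for $j=1,3$.

Consider the fan from which $T$ is obtained in the proof of Lemma 1.
One of its sides $12$, $23$ is shorter than $\pi$, and it would be a bridge if
$\eps(m_2)=\eps(m_1)$. Hence $\eps(m_2)=-\eps(m_1)$.
If $b_1^*\geq m_2^*+b_3^*+2$, then the fan has apex $1$, its base is the side
$23$ of $Q$, and this base covers all of $C_{23}$. One of the segments of the fan
is then a bridge. The same applies with $1$ and $3$ interchanged.
Also $m_2^*\leq b_1^*+b_3^*+1$, because the side $31$ of $T$ is shorter than $\pi$.
So
$$|b_1^*-b_3^*|\leq m_2^*+1,\qquad h=\lceil(b_1^*+b_3^*-m_2^*)/2\rceil\geq0,$$
and by Lemma 1 the side $31$ has the sign $\eps(m_2)(-1)^h$. This sign is $+1$,
because the side is mapped onto $\pm[v_3,v_1]$.

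If $m_1<0$, it follows that $h$ is even, $b_1+m_2+b_3=-2(h+1)$, and
$b_1,b_3\leq-(h+1)$. Adding the same relations for the other triangle gives (B).

If $m_1\geq0$, then $h$ is odd, $b_1+m_2+b_3=2(h-1)$, and $b_1,b_3\geq h-1$.
Adding again, we see that $s$ is even and $m_1,m_3\geq s\geq0>m_2,m_4$.
We may assume that $m_1+m_2\geq s\geq m_3+m_4$. Then $\mu=m_1+m_2$ satisfies
(\ref{range}), and $o(m_1;m_2,\mu)=1$. For $o(m_4;m_3,\mu)$ the four numbers in
(\ref{o}) are
$$0,\quad m_3+m_4+1,\quad 2s-m_3+1,\quad s+1.$$
The largest is $s+1$, so $o(m_4;m_3,\mu)=1$, and (A) holds. The claim is proved.
\vspace{.1in}

{\em Two opposite sides on one circle.} Let $C_{23}=C_{41}=C$. The corners $1,2$
are mapped into an antipodal pair $\pm u$ on $C$, and the corners $3,4$ into
a different pair $\pm w$. The set $f^{-1}(C)$ branches only at the corners, and it
cuts $Q$ into faces. Under central projection of a hemisphere, a face becomes a
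complete flat surface whose boundary consists of whole lines, so it is a convex
plane region. The circles $C_{12}$ and $C_{34}$ project to intersecting lines,
so this region is a plane or a half-plane. Thus every face is either a hemisphere
or a lune with one side on $12$ or $34$ and the other, inner, side over $C$.

Let the side $12$ have length $(r+1)\pi$. It borders $r+1$ lunes, whose angles are
alternately $\gamma$ and $1-\gamma$ for some $\gamma\in(0,1)$. A half of $C$ from
$u$ to $-u$ contains exactly one of the points $\pm w$. So the inner side of such
a lune has at most one corner in its interior, and this is $3$ or $4$.

If $r>0$, consecutive lunes share an arc which starts at their common tip. They
cannot share the whole inner side, because $12$ is a simple arc. Hence all the
shared arcs end at one and the same corner, $3$ or $4$.
If $r=0$, the inner side may instead be an arc from $1$ to $2$ with no corner in
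its interior. The next face is then a hemisphere, and the same alternative applies
to the other half of its boundary. Let $e_{12}$ be the number of hemispheres met
before we reach the corner $3$ or $4$, and put $e_{12}=0$ when $r>0$.

In all cases we have found a union of faces, the {\em cap} of the side $12$.
It is bounded by this side and by two arcs, shorter than $\pi$, which connect
$1$ and $2$ with one of the corners $3,4$. The side $34$ has a similar cap, with
numbers $r'$ and $e_{34}$. The two caps have no common face, and an arc from $1$ to
$3$ cannot cross an arc from $2$ to $4$. After a reversal of the numbering, if
necessary, the first cap passes through $3$ and the second through $1$.

The rest of $Q$ consists of three digons, possibly empty. Two of them lie along
the sides $23$ and $41$, and are chains of $e_{23}$ and $e_{41}$ hemispheres. The
third lies between two arcs from $1$ to $3$. Both arcs are shorter than $\pi$, so it
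is a chain of an even number $2i$ of hemispheres. Adding the angles of the faces
at each corner, we find
\begin{equation}\label{K}
\begin{array}{ll}
\lfloor\theta_1\rfloor=e_{41}+e_{12}+r'+2i+1,\quad&
\lfloor\theta_2\rfloor=e_{12}+e_{23},\\[2pt]
\lfloor\theta_3\rfloor=e_{23}+e_{34}+r+2i+1,&
\lfloor\theta_4\rfloor=e_{34}+e_{41},\\[2pt]
\theta_1-(-1)^r\theta_2\in\mathbf{Z},\quad
\theta_3-(-1)^{r'}\theta_4\in\mathbf{Z},\quad& re_{12}=r'e_{34}=0.
\end{array}
\end{equation}
Conversely, given a solution of (\ref{K}), form the two caps with arcs of length
$\pi/2$ and glue them to the three chains. This gives a quadrilateral with angles
$\theta_j$. We have proved
\vspace{.1in}

\noindent
{\bf Theorem 1}. {\em Suppose that no $\theta_j$ is an integer. A spherical
quadrilateral with interior angles $\pi\theta_1,\ldots,\pi\theta_4$, in this
order, exists if and only if, after a cyclic shift and possibly a reversal of the
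numbering, one of the following holds:

{\rm(i)} $\theta_j=|\alpha_j+m_j|$, where the numbers $\alpha_j\in(0,1)$ satisfy
$(\ref{convex})$, and the integers $m_j$ have even sum and satisfy {\rm(A)} or
{\rm(B)};

{\rm(ii)} the system $(\ref{K})$ has a solution in non-negative integers
$i,r,r',e_{12},e_{23},e_{34},e_{41}$.}
\vspace{.1in}

The condition requires only finitely many checks. Each $\theta_j$ can be written
as $|\alpha_j+m_j|$ in exactly two ways, and all the other integers are bounded.
\vspace{.1in}

2. It remains to treat the case that {\em some $\theta_j$ is an integer}.

The two sides at such a corner lie on one circle. In particular, a triangle with
an integer angle lies on at most two circles. Given a corner of it whose angle is
not an integer, or any corner if all the angles are integers, we can rotate the
sphere so that this corner goes to $\infty$ and the circles are lines through $0$.
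The map $tf$, $t>0$, develops a triangle with the same angles, and the radius
of the chosen corner tends to $\pi$ as $t\to0$. So this triangle can be joined to
any triangle having a corner of the same angle.

If three angles of $Q$ are integers, all sides lie on one circle and the fourth
angle is an integer too. Then $f$ extends to a rational function of some degree $d$,
with $\sum(\theta_j-1)=2d-2$ and $\theta_j\leq d$. This gives condition (a) of
Theorem 2 below. Conversely, under (a) put
$\sigma=1+\max\{|\theta_1-\theta_2|,|\theta_3-\theta_4|\}$. The triangles with angles
$\theta_1,\theta_2,\sigma$ and $\sigma,\theta_3,\theta_4$ exist by (T2), and we
join them.

Suppose that two angles $p,q$ are integers and the other two, $a,b$, are not.
We may assume that the circles are lines through $0$. After reflection, $df$ has
order $\pm\theta_j-1$ at the corners and order $-2$ at the other poles of $f$, and
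the orders add up to $-2$. So some number $N=\pm a\pm b$ is an integer with the
parity of $p+q$, and $N\geq2-p-q$. Replacing $f$ by $1/f$ changes the sign of $N$,
so $|N|\leq p+q-2$.

Conversely, let $a\pm b=N$ be such an integer. Write $N=N_1+N_2$, where
$|N_1|\leq p-1$, $|N_2|\leq q-1$, and $N_1,N_2$ have the parities of $p-1,q-1$.
With $\sigma=|a-N_1|$, the triangles with angles $a,p,\sigma$ and $b,q,\sigma$
exist by (T2). Joining them or their mirror images gives both possible
arrangements, with $p,q$ adjacent or opposite.

Finally, let $\theta_4=p$ be the only integer. There are three circles.
If they have no common point, define the integers $m_1,m_2,m_3$ as in part 1.
The signs of the two sides at the corner $4$ have product $(-1)^{p-1}$, so
$m_1+m_2+m_3+p-1$ is even. This means that the triple $\theta_1,\theta_2,\sigma$,
with $\sigma=\theta_3+p-1$, is admissible. Conversely, if it is admissible,
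we join its triangle to the triangle with angles $\sigma,\theta_3,p$.

If the circles have a common point, we may assume that they are meridians and that
the corners $1,2,3$ are mapped to the poles. The corner $4$ is not mapped to a pole,
since $df/f$ must have a zero. Going along the boundary from the corner $4$, let
$u_0,\ldots,u_l$ be the preimages of the poles. The boundary arc from $u_{\nu-1}$
to $u_\nu$ is a whole meridian. Push it into $Q$ through meridians. Since $Q$ is not
a lune, the motion stops exactly when the meridian passes through the corner $4$.
It sweeps a lune of some angle $w_\nu>0$. The rest of $Q$ consists of digons, possibly
empty, with vertices $u_\nu$ and $4$. The two sides of such a digon have the same
image, shorter than $\pi$, so its angle is an even integer $2k_\nu$. Thus
$$p=l+2\sum_{\nu=0}^l k_\nu,$$
and the angle at $u_\nu$ is $w_\nu+w_{\nu+1}+2k_\nu$, where $w_0=w_{l+1}=0$.
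Conversely, any such lunes and digons can be glued together.

All the points $u_\nu$ other than the corners $1,2,3$ must have angle $1$. If $u_0$ is
not a corner, then $w_1=1$, and so $u_1$ is a corner. Hence $\theta_1=w+i_0$,
where $w$ is the angle of the lune which follows the corner $1$, and $i_0$ is the
integer angle which the preceding part of $Q$ has at the corner $4$. Every
integer $i_0$ with $0\leq i_0<\theta_1$ is possible. Let $i_1$ be the number of points
$u_\nu$ strictly between the corners $1$ and $2$. If $i_1>0$, then $w<1$ and the
lunes between these corners have angles $w,1-w,w,\ldots$. In either case the lune
which precedes the corner $2$ has angle $W(\theta_1-i)$, where $i=i_0+i_1$ and
$$W(x)=x\quad\mbox{for}\quad x>0,\qquad
W(x)=\mathrm{dist}(x,2\mathbf{Z})\quad\mbox{for}\quad x<0.$$
Every $i\geq0$ is possible, and this lune together with all that precedes it has angle
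$i+1$ at the corner $4$. The same holds on the other side of the corner $2$.
Collecting the cases, we arrive at
\vspace{.1in}

\noindent
{\bf Theorem 2}. {\em Suppose that at least one $\theta_j$ is an integer.
A spherical quadrilateral with interior angles $\pi\theta_1,\ldots,\pi\theta_4$,
in this order, exists exactly in the following cases.

{\rm(a)} All $\theta_j$ are integers, their sum is even, and
$\theta_j-1\leq\sum_{i\neq j}(\theta_i-1)$ for every $j$.

{\rm(b)} Two of them, $p$ and $q$, are integers, the other two, $a$ and $b$, are not,
and $a+b$ or $|a-b|$ is an integer which is at most $p+q-2$ and has the parity of
$p+q$.

{\rm(c)} Exactly one of them, say $\theta_4$, is an integer, and either the triple
$\theta_1,\theta_2,\theta_3+\theta_4-1$ is admissible, or there are non-negative
integers $i,j,k$ such that
$$\theta_4=i+j+2k+2,\qquad \theta_2=W(\theta_1-i)+W(\theta_3-j)+2k.$$}

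Cases (a), (b) and the first alternative in (c) belong to the subject of
\cite{EG1,EGT1,EGT2}; we claim no novelty for them.
\vspace{.1in}

\noindent
{\bf Further remarks}.
\vspace{.1in}

1. The theorems can be restated for Heun's equation. They give all exponent
differences $\theta_j$ for which one can choose four real singular points, in the
given order, and a real accessory parameter so that the projective monodromy is
conjugate to a subgroup of $PSU(2)$. The double of a quadrilateral gives such an
equation. Conversely, the invariant positive Hermitian forms of such an equation,
up to scale, make up a non-empty convex subset of hyperbolic space. Complex
conjugation acts on this set as an isometric involution, so it has a fixed point.
The corresponding metric is the double of a quadrilateral.

2. For triangles, the conditions for a polygon and for a metric coincide.
For quadrilaterals they do not. If the integer parts of the angles are $1,0,0,0$, then
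(B) and (\ref{K}) fail, and (A) leaves only the types
$$(1,-1,0,0),\quad(1,0,0,-1),\quad(-2,-1,0,-1).$$
For the angles $1+a,1-a,1-a,1-a$ with $0<a\leq1/2$, each of these gives
$\sum\alpha_j=2$. So there is no quadrilateral, although a metric exists by
\cite{MP}. For $a=1/2$ this agrees with \cite{EG2}.

The cyclic order also matters. Let $a,b,c,d\in(0,1/2)$ and $a+b=c+d$.
The angles $1+a,1-c,1+b,1-d$ are realized by the type $(-2,0,-2,0)$, which
satisfies (B). For the order $1+a,1+b,1-c,1-d$, conditions (B) and (\ref{K}) fail,
and (A) leaves the types
$$(1,1,0,0),\quad(-2,-2,-1,-1),\quad(1,1,-1,-1).$$
The first inequality in (\ref{convex}) requires $a+b>c+d$ for the first of them and
$a+b<c+d$ for the second, and it is false for the third. So no quadrilateral exists,
but one appears as soon as the equality $a+b=c+d$ is slightly violated in either
direction. This is a polygonal counterpart of Arnold's tennis ball theorem, which says that
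a simple curve bisecting the area of the sphere has at least four inflections.

3. The conformal modulus of the quadrilateral is not prescribed here, and in general it
cannot be; see \cite{EG2}. We also do not treat polygons with five or more corners.
The proof of Theorem 1 uses the projective equivalence of all convex
quadrilaterals, which fails for pentagons.

\end{document}
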